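\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ih}{\frac{\ii}{\hbar}}
\newcommand{\di}{\delta^{-1}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{\bf Fedosov $*$-products and commutation relations on jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that every $*$-product on a symplectic
manifold is equivalent to a Fedosov $*$-product. One explicit recursion
solves the canonical commutation relations in all the jet algebras of the
given product at once. The Fedosov connection and the equivalence are then
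read off. No Hochschild cohomology, Darboux theorem or gluing is needed.

We also obtain short proofs of Xu's theorems that quantum exponential maps
correspond to Fedosov connections, and that Fedosov $*$-products are Vey
$*$-products.
\end{abstract}

\section{Introduction}

Deformation quantization \cite{BFFLS} replaces the product of functions on a
phase space by a noncommutative product depending on a formal parameter
$\hbar$. Let $(M,\omega)$ be a symplectic manifold and let
$A=C^\infty(M)[[\hbar]]$, functions being complex valued. A
{\em $*$-product} is an associative $\C[[\hbar]]$-bilinear product
\[
f\star g=fg+\hbar C_1(f,g)+\hbar^2C_2(f,g)+\cdots
\]
on $A$, with unit $1$, such that the $C_k$ are bidifferential operators and
$\ih(f\star g-g\star f)=\{f,g\}+O(\hbar)$. An {\em equivalence} of two such
products is an algebra isomorphism $T=1+\hbar T_1+\cdots$ in which the $T_k$
are differential operators. The parity condition $C_k(f,g)=(-1)^kC_k(g,f)$
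is not assumed. When it holds, our construction preserves it.

Fedosov \cite{F1,F2} obtained $*$-products by putting the Moyal--Weyl
product on each tangent space and linking these algebras by a flat
connection. His construction misses nothing:

\begin{quote}
Every $*$-product on a symplectic manifold is equivalent to a Fedosov
$*$-product.
\end{quote}

Xu \cite{X} proves this together with a characterization of Fedosov
connections by ``quantum exponential maps'', and he shows that Fedosov
$*$-products are Vey $*$-products. Our aim is to prove these three results
(Theorems \ref{thm:equiv}, \ref{thm:exp} and \ref{thm:vey} below) by more
elementary means.

We know three routes to the equivalence theorem. Bertelson, Cahen and Gutt
\cite{BCG} argue order by order in $\hbar$. They need Vey's description of
differential Hochschild cocycles \cite{V}, Fedosov's existence theorem, and
the dependence of a Fedosov product on its Weyl curvature. Deligne \cite{De}
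compares local models by \v{C}ech methods (see also \cite{GR}). Nest and
Tsygan \cite{NT1,NT2} and Xu \cite{X} identify the jet bundle of the given
product with the Weyl bundle, and transport the flat connection on jets;
this route has recently been extended in \cite{LYY}. Its difficulty lies in
the identification. In \cite{X} this takes a formal symplectic exponential
map \cite{EW}, followed by a uniqueness theorem for fiberwise $*$-products
which rests on Hochschild and Poisson cohomology. The shortest account we
know, \cite[\S4.5]{NT3}, only indicates a sheaf-theoretic argument for it,
starting from a filtration that a general $*$-product does not respect (see
Remark (1) in Section 4).

We follow the third route, but write the identification down. The Weyl
algebra is given by generators and relations. To map it to the jet algebra,
it is therefore enough to find a jet-valued one-form $Q$ with
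\[
\ih\,Q\star Q=-\omega .
\]
If monomials are ordered first by their power of $\hbar$ and then by their
degree, this equation is triangular. It is solved by a single recursion,
which involves no choices and so is global from the start. The only
algebraic facts we take for granted are the homotopy formula
(\ref{eq:hodge}) and the presentation of the Weyl algebra.

The theorems are not new, and neither are the individual tools. The use of
jets is due to Nest--Tsygan and Xu. Solving an equation with $\di$ and
checking the solution by a Bianchi identity is Fedosov's device. That one
jet algebra is isomorphic to the Weyl algebra is well known
\cite[Lemma 1.5]{BK}, as is the symmetric ordering of quantum canonical
coordinates (see \cite{DB}). What we contribute is the recursion in Lemma
\ref{lem:Q}, which does the work of the Darboux theorem, the rigidity
theorem and the gluing together, and the short arguments built around it.

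\section{Fedosov quantization}

This section fixes notation. Its two lemmas are standard \cite{F1,F2}, and
we include their proofs.

The fiber at $x$ of the Weyl bundle $W$ is $\C[[y,\hbar]]$, where the $y^i$
are linear coordinates on $T_xM$. It carries the product
\[
a*b=\sum_{p\ge0}\frac1{p!}\Big(-\frac{\ii\hbar}2\Big)^p
\pi^{i_1j_1}\cdots\pi^{i_pj_p}
\frac{\partial^pa}{\partial y^{i_1}\cdots\partial y^{i_p}}\,
\frac{\partial^pb}{\partial y^{j_1}\cdots\partial y^{j_p}} .
\]
Here $\pi$ is the Poisson tensor, $\omega_{ji}\pi^{il}=\delta_j^l$ and
$\omega=\frac12\omega_{ij}dx^i\wedge dx^j$. The product is graded by the
{\em total degree}, for which $\deg y^i=1$ and $\deg\hbar=2$. We write $W_m$
for the terms of total degree at least $m$. Products extend to $W$-valued
forms, and brackets denote graded commutators.

An operator on $\Gamma W$ is called {\em continuous} if each coefficient of
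its output is a differential operator in finitely many coefficients of its
input. Polynomials in $y$ and $\hbar$ are dense in each fiber for
coefficientwise convergence.

Let $\sigma(a)$ be the $0$-form part of $a|_{y=0}$, and let
$\delta=dx^i\wedge\partial/\partial y^i$. On $q$-forms of degree $p$ in $y$,
put $\di=\frac1{p+q}\,y^i\iota_{\partial/\partial x^i}$, with $\di=0$ if
$p=q=0$. Then $(\di)^2=0$ and
\begin{equation}\label{eq:hodge}
a=\delta\di a+\di\delta a+\sigma(a).
\end{equation}
In particular $\di\delta\di=\di$. The one-form $Y=Y_jdx^j$, with
$Y_j=\omega_{ji}y^i$, satisfies
\begin{equation}\label{eq:Y}
\ih[Y_j,a]=\frac{\partial a}{\partial y^j},\qquad \ih\,Y*Y=-\omega .
\end{equation}

\begin{lem}\label{lem:inner}
Let $\Theta$ be a continuous $A$-linear derivation of $\Gamma W$ which
raises the total degree by at least $m\ge0$. Then $\Theta=\ih[h,\cdot\,]$,
where $h=-\di(\Theta Y)\in\Gamma W_{m+2}$.
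\end{lem}
\pf Apply $\Theta$ to the scalar $\ih[Y_j,Y_l]$. By (\ref{eq:Y}) we get
$\delta(\Theta Y)=0$, so $\delta h=-\Theta Y$ by (\ref{eq:hodge}). Thus
$\ih[h,Y_j]=\Theta Y_j$, and the two derivations agree on generators. \qed

A {\em Fedosov connection} is a connection on $W$ of the form
\[
D=-\delta+\partial+\ih[\gamma,\cdot\,],\qquad
\gamma\in\Gamma W_3\otimes\Lambda^1,\qquad D^2=0,
\]
where $\partial$ is induced by a torsion-free symplectic connection
$\nabla$. Flatness means that the Weyl curvature is central, that is,
scalar, so this is the definition used in \cite{X}. Since our functions are
complex, we allow $\nabla$ to have complex coefficients. Let
$W_D=\ker D\subset\Gamma W$. It is a subalgebra, because $D$ is a
derivation.

\begin{lem}[Fedosov]\label{lem:flat}
Let $K=\di(D+\delta)$. Then $\sigma:W_D\to A$ is bijective, with inverse
$\rho_D=1+K+K^2+\cdots$.
\end{lem}
\pf The series converges since $K$ raises the total degree, and
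$\sigma\rho_D=1$ since $\sigma K=0$. For $a\in\Gamma W$, (\ref{eq:hodge})
gives $\di Da=Ka-a+\sigma(a)$. Hence $\di Da=0$ iff $a=\rho_D(\sigma a)$.
Finally, if $b=Da$ satisfies $\di b=0$, then $b=\di\delta b=Kb$ because
$Db=0$. So $b=0$. \qed

The {\em Fedosov $*$-product} of $D$ is $f*_Dg=\sigma(\rho_Df*\rho_Dg)$.

\section{Quantum exponential maps}

\begin{defi}[Xu]
A quantum exponential map is a $\C[[\hbar]]$-linear map $\rho:A\to\Gamma W$
with the following properties:
\begin{enumerate}
\item[(i)] $\rho(A)$ is closed under $*$;
\item[(ii)] $\sigma\rho=1$;
\item[(iii)] $\rho(f)\equiv f+\di df$ mod $W_2$ for $f\in C^\infty(M)$;
\item[(iv)] each coefficient of $\rho(f)$ is a differential operator
in $f\in C^\infty(M)$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:exp}
The assignment $D\mapsto\rho_D$ is a bijection from Fedosov connections onto
quantum exponential maps.
\end{thm}

In \cite{X} this is deduced from a criterion on subalgebras of $\Gamma W$.
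We bypass that criterion by comparing $\rho$ with an ordinary exponential
map.

Fix any real linear connection on $M$. For $f\in A$, let $j(f)\in\Gamma W$
be the Taylor series of $f(\exp_xy)$ at $y=0$. Every polynomial in $W_x$ is
the value at $x$ of some $j(f)$. In a chart, take
$z=\exp_xy-x=y+O(y^2)$ as the fiber variable, so that $j(f)$ becomes the
Taylor series of $f(x+z)$. These series are exactly the horizontal sections
of the flat connection
\[
D^0=dx^i\Big(\frac{\partial}{\partial x^i}-\frac{\partial}{\partial z^i}\Big).
\]
Two continuous connections which kill $j(A)$ agree, by density, so $D^0$ is
globally defined. Note that $D^0y^i=-dx^i+O(y)$.

Write $a_{k,d}$ for the component of $a$ of degree $k$ in $\hbar$ and degree
$d$ in $y$. We order components lexicographically:
\[
(k',d')<(k,d)\quad\text{if}\quad k'<k,\ \text{ or if }\ k'=k\text{ and }d'<d .
\]
This is a well-ordering, and induction along it is a double induction on $k$
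and $d$. Call a continuous $\C[[\hbar]]$-linear bundle map $\psi:W\to W$
{\em unipotent} if
\[
\psi(y^\alpha)=y^\alpha+O(y^{|\alpha|+1})+O(\hbar)
\qquad\text{for every multi-index }\alpha .
\]
In that case $\psi(a)_{k,d}$ is $a_{k,d}$ plus a combination of finitely
many earlier components of $a$. Solving for one component after another, we
see that $\psi$ has a unipotent inverse.

\begin{pro}\label{pro:rec}
Suppose that $\psi$ is unipotent and that $\psi j(A)$ is closed under $*$.
Then $D=\psi D^0\psi^{-1}$ is a Fedosov connection, and it is the only one
with $W_D=\psi j(A)$.
\end{pro}
\pf $D$ is a continuous flat connection with kernel $\psi j(A)$, and the
values of this kernel are dense in every fiber. This gives uniqueness. It
also shows that $D$ is a derivation, because $D(a*b)-Da*b-a*Db$ is
$A$-bilinear and continuous, and vanishes for $a,b\in\psi j(A)$.

Write $D=\sum_mD_m$, where $D_m$ raises the total degree by $m$. Each $D_m$
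is a derivation, and is $A$-linear if $m\ne0$. We identify the $D_m$ by
their values on the generators $y^i$. Since $\psi$ and $\psi^{-1}$ are
unipotent, $Dy^i\equiv-dx^i$ mod $W_1$. Hence $D_{-1}=-\delta$, and $D_m=0$
for $m<-1$.

The sections of total degree one are the sections of $T^*M\otimes\C$, so
$D_0$ restricts to a linear connection $\nabla$ on them. Applying $D_0$ to
$\ih[y^i,y^j]=\pi^{ij}$ shows that $\nabla$ is symplectic. Therefore
$D_0=\partial$. The part of degree $-1$ of $D^2=0$ is
$\delta\partial+\partial\delta=0$. Applied to $y^i$, this says that $\nabla$
is torsion-free.

By Lemma \ref{lem:inner}, applied along each vector field, the remainder
$\sum_{m\ge1}D_m$ equals $\ih[\gamma,\cdot\,]$ with
$\gamma\in\Gamma W_3\otimes\Lambda^1$. \qed

\noindent{\bf Proof of Theorem \ref{thm:exp}.}
By Lemma \ref{lem:flat}, $\rho_D$ satisfies (i)--(iv).

Conversely, let $\rho$ be a quantum exponential map. By (iv), $\rho=\psi j$
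for a continuous bundle map $\psi$. By (i) and (ii),
$\rho(f)*\rho(g)=\rho(h)$ with $h=\sigma(\rho(f)*\rho(g))=fg+O(\hbar)$.
Hence $\psi$ is multiplicative modulo $\hbar$. By (iii), $\psi(1)\equiv1$
and $\psi(y^i)\equiv y^i$ mod $W_2$. So $\psi$ is unipotent. Proposition
\ref{pro:rec} now gives a unique Fedosov connection with $W_D=\rho(A)$, and
$\rho=\rho_D$ by (ii). \qed

\section{Equivalence of $*$-products}

\begin{thm}\label{thm:equiv}
Every $*$-product $\star$ on a symplectic manifold is equivalent to a
Fedosov $*$-product.
\end{thm}

Express the operators $C_k$ in the normal coordinates $y$ centered at $x$,
and expand their coefficients in Taylor series at $y=0$. This gives a second
continuous product on the fibers of $W$, smooth in $x$ and again denoted by
$\star$, such that
\[
j(f)\star j(g)=j(f\star g).
\]
It is associative, by density, and has unit $1$. Modulo $\hbar$ it is the
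commutative product, and
\[
\ih[a,b]_\star=\big(\pi^{ij}(x)+O(y)\big)
\frac{\partial a}{\partial y^i}\frac{\partial b}{\partial y^j}+O(\hbar).
\]
Consequently, if $Q=Y+O(y^2)+O(\hbar)$ is a one-form, and if a form $a$ has
no components before $(k,d)$, then
\begin{equation}\label{eq:lead}
\ih[Q,a]_\star=\delta a_{k,d}+\big(\text{components of index}\ge(k,d)\big).
\end{equation}
The term $\delta a_{k,d}$ has index $(k,d-1)$, and is zero if $d=0$.

\begin{lem}\label{lem:Q}
There is a one-form $Q=Y+O(y^2)+O(\hbar)$ with $\ih\,Q\star Q=-\omega$.
\end{lem}
\pf Put $F(Q)=\omega+\ih\,Q\star Q$. Set $Q_{0,1}=Y$, and $Q_{k,0}=0$ for
all $k$. Define the other components, in lexicographic order, by
\begin{equation}\label{eq:rec}
Q_{k,d}=-\di\big(F(Q')_{k,d-1}\big),
\end{equation}
where $Q'$ is the sum of the components of $Q$ before $(k,d)$.

We first show that $\di F(Q)=0$. By (\ref{eq:Y}), $F(Q)_{0,0}=0$. Every
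other index is of the form $(k,d-1)$ with $(k,d)$ as in (\ref{eq:rec}).
Writing $Q=Q'+a$, we have
\[
F(Q)=F(Q')+\ih[Q',a]_\star+\ih\,a\star a .
\]
The last term is $O(\hbar^{2k})$ if $k\ge1$. If $k=0$, then $d\ge2$ and it
is $O(y^{2d-2})+O(\hbar)$. In neither case has it a component before
$(k,d)$. So (\ref{eq:lead}) gives
\[
F(Q)_{k,d-1}=F(Q')_{k,d-1}+\delta Q_{k,d}=(1-\delta\di)\,F(Q')_{k,d-1},
\]
and $\di$ kills this.

Next, $[Q,F(Q)]_\star=0$, because $\star$ is associative and $\omega$ is
scalar. Suppose that $F(Q)\ne0$, and let $b$ be its first nonzero component.
Then $\delta b=0$ by (\ref{eq:lead}). We also have $\di b=0$, and $b$ is a
two-form. So $b=0$ by (\ref{eq:hodge}), a contradiction. \qed

\begin{lem}\label{lem:phi}
There is a unipotent map $\varphi$ with
$\varphi(a*b)=\varphi(a)\star\varphi(b)$.
\end{lem}
\pf Write $Q=Q_jdx^j$. By (\ref{eq:Y}) and Lemma \ref{lem:Q}, the $Q_j$
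satisfy the same commutation relations for $\star$ as the $Y_j$ do for $*$.
These relations present the algebra of polynomials in $W_x$ over
$\C[\hbar]$. Hence $Y(v)\mapsto Q(v)$, for $v\in T_xM$, defines a
homomorphism $\varphi$ on polynomials. Let
$u^i=\varphi(y^i)=y^i+O(y^2)+O(\hbar)$. A monomial $y^{i_1}\cdots y^{i_m}$
is the symmetrized $*$-product of its factors, so its image is the
symmetrization of $u^{i_1}\star\cdots\star u^{i_m}$. This depends smoothly
on $x$, and equals $y^{i_1}\cdots y^{i_m}+O(y^{m+1})+O(\hbar)$.

It remains to extend $\varphi$ continuously. Let $N$ bound the orders of
$C_1,\dots,C_k$ in each argument near $x$, and consider a term of order
$\hbar^k$ in $u^{i_1}\star\cdots\star u^{i_m}$. At least $m-k$ of the
factors enter through their $\hbar$-free part, which vanishes at $y=0$. At
most $k$ of the multiplications are not the commutative one, and each of
these lowers the order of vanishing by at most $2N$. So the term is
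$O(y^{m-k-2kN})$. Thus only finitely many monomials contribute to a given
component, and $\varphi$ extends to a unipotent map. The extension is a
homomorphism because both products are continuous. \qed

\noindent{\bf Proof of Theorem \ref{thm:equiv}.}
Let $\psi=\varphi^{-1}$. Then $\psi j:(A,\star)\to(\Gamma W,*)$ is a
homomorphism. By Proposition \ref{pro:rec}, its image is $W_D$ for a Fedosov
connection $D$. Put $T=\sigma\psi j$. Since $\psi$ is unipotent,
$T=1+\hbar T_1+\cdots$ with differential operators $T_k$. By Lemma
\ref{lem:flat}, $\psi j=\rho_DT$. Therefore
\[
T(f\star g)=\sigma(\rho_DTf*\rho_DTg)=Tf*_DTg .
\]
\qed

\noindent{\bf Remarks.}
(1) The total degree could not replace the lexicographic order. On the
$(q,p)$-plane, let $f\star g=S^{-1}(Sf*Sg)$ with
$S=1+\hbar^2\partial_q^5$. Then $q^2\star q^3=q^5-120\hbar^2$, which has a
term of total degree $4$.

(2) Modulo $\hbar$, the recursion (\ref{eq:rec}) involves only the Poisson
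bracket. So $Q$, $\varphi$ and $D$ are real modulo $\hbar$, and the
symplectic connection of $D$ is real. The Appendix shows that it can even be
prescribed.

(3) Suppose that $\star$ satisfies the parity condition. Then the
substitution $\varepsilon:\hbar\mapsto-\hbar$ reverses both $\star$ and $*$,
and $\ih[\cdot,\cdot]_\star$ contains only even powers of $\hbar$. By
(\ref{eq:rec}), so does $Q$. Hence $\varphi$, $D$ and $\rho_D$ commute with
$\varepsilon$, and $*_D$ satisfies the parity condition as well.

\section{Vey $*$-products}

For a torsion-free symplectic connection $\nabla$, let
\[
P^n_\nabla(f,g)=\pi^{i_1j_1}\cdots\pi^{i_nj_n}
(\nabla_{i_1}\cdots\nabla_{i_n}f)(\nabla_{j_1}\cdots\nabla_{j_n}g).
\]
A $*$-product $\sum_n\frac1{n!}(-\frac{\ii\hbar}2)^nB_n$ is a {\em Vey
$*$-product} \cite{BFFLS} if each $B_n$ has order at most $n$ in each
argument, and has the same part of order $(n,n)$ as $P^n_\nabla$.

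\begin{thm}\label{thm:vey}
Every Fedosov $*$-product $*_D$ is a Vey $*$-product. If $\nabla$ is the
symplectic connection of $D$, then $B_2-P^2_\nabla$ has order at most one in
each argument.
\end{thm}

Earlier proofs \cite{X,BW,N} follow the orders of the operators through
Fedosov's iteration. We encode this count in a filtration which $K$
preserves.

\medskip
\pf Write $\rho=\rho_D$. Fix $x\in M$, let $\mm$ be the ideal of functions
vanishing at $x$, and put $\mm^r=C^\infty(M)$ for $r\le0$. Let $I^m$ consist
of the $W$-valued forms in which the coefficient of each $\hbar^ky^\alpha$
lies in $\mm^{m-k-|\alpha|}$.

The operators $\hbar\,\partial/\partial y^i$ preserve $I^m$, so $I^m$ is a
two-sided ideal for $*$. Division by $\hbar$ and the operator $\partial$
both take $I^m$ into $I^{m-1}$, and $\di$ takes $I^{m-1}$ into $I^m$. Hence
$K$ preserves $I^m$, and $\rho(\mm^m)\subset I^m$. Also
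$\sigma(a)(x)=O(\hbar^m)$ for $a\in I^m$.

If $f$ or $g$ lies in $\mm^{n+1}$, it follows that $B_n(f,g)(x)=0$. This is
the bound on the order. Now let $f,g\in\mm^n$. Since
$\hbar I^n\subset I^{n+1}$, the terms of $\rho(f)$ and $\rho(g)$ which
contain $\hbar$ do not contribute to $B_n(f,g)(x)$. We saw in Section 3 that
$\rho=\psi j$ with $\psi$ unipotent. So at $x$ the $\hbar$-free part of
$\rho(f)$ is the $n$-th Taylor term of $f$ plus $O(y^{n+1})$, and likewise
for $g$. The formula for $*$ then gives $B_n(f,g)(x)=P^n_\nabla(f,g)(x)$.

For the last assertion, computing $f+Kf+K^2f+K^3f$ gives
\[
\rho(f)\equiv f+y^i\nabla_if+\tfrac12y^iy^j\nabla_i\nabla_jf
+\hbar\,y^iL_i(df)+(\text{terms cubic in }y)\quad\text{mod }W_4 ,
\]
where $L$ is a tensor coming from $\di\ih[\gamma,y^i\nabla_if]$. Since
$\sigma\rho=1$, only two kinds of terms contribute to $B_2$. The quadratic
terms give $P^2_\nabla$, and the terms linear in $y$ involve only $df$ and
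$dg$. \qed

Theorems \ref{thm:equiv} and \ref{thm:vey} together give:

\begin{cor}[Lichnerowicz \cite{L}]
On a symplectic manifold, each equivalence class of $*$-products contains a
Vey $*$-product.
\end{cor}

\section{Appendix (Normalized connections)}

Some authors reserve the name ``Fedosov $*$-product'' for connections with
$\di\gamma=0$ and a prescribed $\nabla$. Theorem \ref{thm:equiv} holds in
that sense too, by the following form of Fedosov's gauge argument \cite{F2}.
Nothing above depends on it.

\begin{pro}
Let $D$ be a Fedosov connection, and let $\partial$ be induced by any
torsion-free symplectic connection. Then $*_D$ is equivalent to $*_{D'}$ for
a Fedosov connection $D'=-\delta+\partial+\ih[\gamma',\cdot\,]$ with
$\di\gamma'=0$.
\end{pro}
\pf By Lemma \ref{lem:inner}, $D=-\delta+\partial+\ih[\gamma,\cdot\,]$ with
$\gamma\in\Gamma W_2\otimes\Lambda^1$. Suppose that $h=-\di\gamma$ lies in
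$\Gamma W_m$ with $m\ge3$, as it does initially for $m=3$. Put
$H=\ih[h,\cdot\,]$. Conjugating $D$ by the automorphism $e^H$ replaces
$\gamma$ by
\[
\gamma-\sum_{r\ge0}\frac{H^r(Dh)}{(r+1)!}\ \equiv\ \gamma-\delta\di\gamma
\quad\text{mod }W_m .
\]
The new form still takes values in $W_2$, and $\di$ maps it into
$\Gamma W_{m+1}$. Repeat this step. The composites converge to an
automorphism $U$ of $W$ such that $U-1$ raises the total degree and
$D'=UDU^{-1}$ has $\di\gamma'=0$.

Let $\gamma'_2$ be the part of $\gamma'$ of total degree two. The part of
degree $-1$ of $D'^2=0$ says that $\delta\gamma'_2$ is central. It is linear
in $y$, so it vanishes, and then $\gamma'_2=0$ by (\ref{eq:hodge}). Thus
$D'$ is a Fedosov connection, and $\sigma U\rho_D$ is the required
equivalence. \qed

\end{document}
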